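\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{Hamiltonicity of $\frac94$-tough $2$-split graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a positive integer $\ell$, call a graph $G$ $\ell$-split if it has a clique $K$ such that every component of $G-K$ is $(\ell+1)P_1$-free. As $\ell$ grows, the toughness needed to force a Hamiltonian cycle in $\ell$-split graphs tends to the best constant in Chv\'{a}tal's toughness conjecture. That conjecture was recently proved with the constant $10^{29}$, whereas the non-Hamiltonian graphs of Bauer, Broersma and Veldman, which are $2$-split, have toughness approaching $\frac94$. In this paper, we show that their construction is optimal in this class: every $\frac94$-tough $2$-split graph on at least three vertices is Hamiltonian. We also show that, for every $t<\frac94$, it is NP-hard to decide whether a $t$-tough $2$-split graph is Hamiltonian. It follows that the exact thresholds for $\ell=1$ and $\ell=2$ are $\frac32$ and $\frac94$.
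\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. We write $c(G)$, $\alpha(G)$ and $\kappa(G)$ for the number of components, the independence number and the connectivity of a graph $G$. The graph $G$ is $F$-free if no induced subgraph of $G$ is isomorphic to $F$. The path on $n$ vertices is $P_n$, the disjoint union of $F$ and $F'$ is $F\cup F'$, and $kF$ consists of $k$ disjoint copies of $F$. Thus $G$ is $(\ell+1)P_1$-free exactly when $\alpha(G)\le \ell$.

For $t>0$, a graph $G$ is $t$-tough if $|S|\ge t\cdot c(G-S)$ whenever $S\subseteq V(G)$ and $c(G-S)\ge 2$. In particular, a non-complete $t$-tough graph satisfies $\kappa(G)\ge 2t$. Chv\'{a}tal introduced this notion, observed that Hamiltonian graphs are $1$-tough, and asked for a converse.

\begin{conjecture}[Chv\'{a}tal \cite{Ch}]\label{con}
For some constant $t_0$, all $t_0$-tough graphs on at least three vertices are Hamiltonian.
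\end{conjecture}

The \emph{threshold} of a class of graphs is the infimum of those $t$ for which every $t$-tough member on at least three vertices is Hamiltonian. Let $\theta$ be the threshold of the class of all graphs. A recent preprint \cite{Pf} proves Conjecture \ref{con} with $\theta\le 10^{29}$, so the question is now the value of $\theta$. It was long hoped that $\theta=2$, until Bauer, Broersma and Veldman proved the following.

\begin{theorem}[Bauer, Broersma and Veldman \cite{BBV}]\label{bbv}
For every $t<\frac94$, there are arbitrarily large $t$-tough graphs that are not Hamiltonian.
\end{theorem}

Exact thresholds are known for several classes. The threshold is $1$ for $P_4$-free graphs \cite{Ju} and for cocomparability graphs \cite{DKS}. It is also $1$ for $2k$-connected $(P_2\cup kP_1)$-free graphs, by Xu, Li and Zhou \cite{XLZ}, and for $2k$-connected $(P_3\cup kP_1)$-free graphs with $k\ge2$, by Liu and Tian \cite{LT}. The last two results are modelled on the following theorem.

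\begin{theorem}[Chv\'{a}tal and Erd\H{o}s \cite{CE}]\label{ce}
A graph $G$ on at least three vertices with $\alpha(G)\le\kappa(G)$ is Hamiltonian.
\end{theorem}

The threshold is $\frac32$ for split graphs \cite{KLM}, for spider graphs \cite{KKS} and, by a recent result of Fan and Liu \cite{FL}, for $2P_2$-free graphs. Chen and Tang \cite{CT} showed that it is at most $2$ for chordal graphs. In each of these classes, $2$-tough graphs are Hamiltonian. So these results do not tell us how much toughness overcomes the obstruction behind Theorem \ref{bbv}.

We answer this question in a class that contains the obstruction. For an integer $\ell\ge1$, call $G$ \emph{$\ell$-split} if it has a clique $K$, possibly empty, such that every component of $G-K$ is $(\ell+1)P_1$-free. There is no restriction on the number or the orders of the components, or on their edges to $K$. Let $\theta_\ell$ be the threshold of this hereditary class. Every graph $G$ is $\alpha(G)$-split, so
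\[
\theta_1\le\theta_2\le\theta_3\le\cdots\qquad\text{and}\qquad \lim_{\ell\to\infty}\theta_\ell=\theta .
\]
Split graphs are $1$-split, and the graphs constructed for Theorem \ref{bbv} are $2$-split. Our main result is the matching upper bound.

\begin{theorem}\label{main}
Every $\frac94$-tough $2$-split graph on at least three vertices is Hamiltonian.
\end{theorem}

Furthermore, a variant of the construction in \cite{BBV} shows that the problem is hard immediately below this value.

\begin{theorem}\label{hard}
Let $0<t<\frac94$. There are arbitrarily large non-Hamiltonian $t$-tough $2$-split graphs, and deciding Hamiltonicity is NP-hard for $t$-tough $2$-split graphs.
\end{theorem}

The proof of Theorem \ref{main} also extends the theorem of Kratsch, Lehel and M\"{u}ller \cite{KLM} from split graphs to $1$-split graphs. This gives the first two terms of the sequence.

\begin{corollary}\label{cor}
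$\theta_1=\frac32$ and $\theta_2=\frac94$.
\end{corollary}

These results fall short of determining $\theta$, and they do not change the general bounds on it. They do show that any construction that beats $\frac94$ by attaching pieces to a clique must use a piece with three independent vertices, however the pieces share their neighbors in the clique.

\section{Preliminaries}

For $Y\subseteq V(H)$, let $N_H(Y)$ be the set of vertices of $H-Y$ that have a neighbor in $Y$. Two vertices of $H$ are \emph{linked} if they are the ends of a Hamiltonian path of $H$. A vertex is linked to itself only when it is the sole vertex of $H$. A vertex is \emph{free} if it is linked to every other vertex. A vertex cut of size two is a \emph{$2$-cut}.

The first lemma follows from the argument of Chv\'{a}tal and Erd\H{o}s; see also \cite{JK}. We include the proof.

\begin{lemma}\label{path}
Let $H$ be a $2$-connected $3P_1$-free graph. Distinct vertices $u$ and $v$ of $H$ are linked unless $\{u,v\}$ is a $2$-cut.
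\end{lemma}

\begin{proof}
Let $P$ be a longest $(u,v)$-path, oriented from $u$ to $v$, and suppose that $H-V(P)$ has a component $R$. Let $A=N_H(V(R))$, so $|A|\ge2$. As $P$ is longest, no two vertices of $A$ are consecutive on $P$, and the successors of the vertices of $A\setminus\{v\}$ are pairwise nonadjacent. Together with a vertex of $R$, these successors form an independent set. Hence $|A\setminus\{v\}|\le1$, and by symmetry $|A\setminus\{u\}|\le1$. So $A=\{u,v\}$. Then $P$ has an inner vertex, and $\{u,v\}$ separates it from $R$.
\end{proof}

We next give a tool for attaching components to a clique. Distributing the vertices of a clique among the pieces attached to it by a min--max theorem is a familiar idea; see \cite{KKS,CT}. Here each piece makes several requests, and each request consumes half of a clique vertex.

Fix $t>0$ and a connected graph $H$. The \emph{weight} of $U\subseteq V(H)$ is
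\[
w(U)=\max_{Y\subseteq U}\bigl(t\cdot c(H[Y])-|N_H(Y)|\bigr).
\]
The choice $Y=\emptyset$ shows that $w(U)\ge0$, and $w$ is clearly monotone. Let $b(H)=3$ if $H$ has one vertex, and $b(H)=2$ otherwise.

Let $D_1,\dots,D_r$ be subsets of $V(H)$, and write $D_J=\bigcup_{j\in J}D_j$. A \emph{selection} is a sequence $(z_1,\dots,z_r)$ with $z_j\in D_j$ in which no vertex occurs more than $b(H)$ times. We call $(D_1,\dots,D_r)$ a \emph{$t$-scheme} of $H$ if the following hold.
\begin{enumerate}
\item[(S1)] $|J|\le b(H)|Z|+2w(D_J\setminus Z)$ for all $J\subseteq\{1,\dots,r\}$ and $Z\subseteq V(H)$.
\item[(S2)] For every selection, there are three distinct indices $j_0,j_1,j_2$ such that $z_{j_0}$ is linked to both $z_{j_1}$ and $z_{j_2}$.
\end{enumerate}
In (S2), the vertices $z_{j_1}$ and $z_{j_2}$ may coincide.

\begin{lemma}\label{glue}
Let $K$ be a clique of a $t$-tough graph $G$. If $G-K$ has at least two components and each of them has a $t$-scheme, then $G$ is Hamiltonian.
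\end{lemma}

\begin{proof}
Let $H_1,\dots,H_m$ be the components of $G-K$. Let $w_i$ be the weight function of $H_i$, and let $(D^i_1,\dots,D^i_{r_i})$ be a $t$-scheme of $H_i$.

\begin{claim}\label{hall}
If $U_i\subseteq V(H_i)$ for $i=1,\dots,m$, then $\bigcup_iU_i$ has at least $\sum_i w_i(U_i)$ neighbors in $K$.
\end{claim}

\begin{proof}
Let $Y_i\subseteq U_i$ attain $w_i(U_i)$. Put $Y=\bigcup_iY_i$ and $S=N_G(Y)$. We may assume that $Y\ne\emptyset$. Each component of $G[Y]$ is a component of $G-S$. If $G[Y]$ is connected, then some $H_i$ is disjoint from $Y\cup S$, because $m\ge2$. So $c(G-S)\ge2$ in every case, and
\[
|S\cap K|+\sum_i|N_{H_i}(Y_i)|=|S|\ge t\sum_ic(H_i[Y_i]).
\]
Thus $|S\cap K|\ge\sum_iw_i(U_i)$.
\end{proof}

\begin{claim}\label{flow}
There are selections $(z^i_1,\dots,z^i_{r_i})$ for the schemes and vertices $k^i_j\in K$ such that $z^i_jk^i_j\in E(G)$ for all $i$ and $j$, and each vertex of $K$ equals $k^i_j$ for at most two pairs $(i,j)$.
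\end{claim}

\begin{proof}
Form a network with arcs from a source to each pair $(i,j)$, from $(i,j)$ to each vertex of $D^i_j$, from each vertex of $G-K$ to its neighbors in $K$, and from each vertex of $K$ to a sink. The arcs have unlimited capacity. Each pair $(i,j)$ has capacity $1$, each vertex of $H_i$ has capacity $b(H_i)$, and each vertex of $K$ has capacity $2$.

Consider a set of nodes that separates the source from the sink. Suppose that it consists of the pairs $(i,j)$ with $j\notin J_i$, sets $Z_i\subseteq V(H_i)$, and a set $W\subseteq K$. Then $W$ contains all neighbors in $K$ of $\bigcup_i(D^i_{J_i}\setminus Z_i)$. By Claim \ref{hall} and (S1), the capacity of the separating set is at least
\[
\sum_i\Bigl(r_i-|J_i|+b(H_i)|Z_i|+2w_i\bigl(D^i_{J_i}\setminus Z_i\bigr)\Bigr)\ge\sum_ir_i .
\]
By the max-flow min-cut theorem, some integral flow saturates every pair $(i,j)$. Decompose it into paths, and let $z^i_j$ and $k^i_j$ be the vertices on the path through $(i,j)$.
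\end{proof}

By (S2), we may renumber so that $z^i_1$ is linked in $H_i$ to both $z^i_2$ and $z^i_3$. For $\sigma\in\{2,3\}^m$, let $M_\sigma$ be the multigraph on $K$ with the edges $e_i=k^i_1k^i_{\sigma_i}$ for $i=1,\dots,m$. A loop contributes $2$ to the degree, and loops and pairs of parallel edges count as cycles. By Claim \ref{flow}, $M_\sigma$ has maximum degree at most $2$. Choose $\sigma$ so that $M_\sigma$ has as few cycles as possible.

\begin{claim}\label{forest}
$M_\sigma$ has no cycle.
\end{claim}

\begin{proof}
Suppose that $e_i$ lies on a cycle $C$, say with $\sigma_i=2$. The pair $(i,3)$ contributes nothing to $M_\sigma$, so $k^i_3$ has degree at most $1$ by Claim \ref{flow}. Hence $k^i_3$ lies in a component of $M_\sigma$ other than $C$. Changing $\sigma_i$ to $3$ destroys $C$ and adds an edge between different components. This reduces the number of cycles, a contradiction.
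\end{proof}

So $M_\sigma$ is a linear forest with $m\ge2$ edges in the complete graph $G[K]$, and it extends to a Hamiltonian cycle of $G[K]$. For each $i$, replace $e_i$ by the edge $k^i_1z^i_1$, a Hamiltonian $(z^i_1,z^i_{\sigma_i})$-path of $H_i$, and the edge $z^i_{\sigma_i}k^i_{\sigma_i}$. The result is a Hamiltonian cycle of $G$.
\end{proof}

\begin{lemma}\label{easy}
Let $t\ge\frac32$, and let $H$ be a connected graph with vertex set $V$. Then $H$ has a $t$-scheme in each of the following cases.
\begin{enumerate}
\item[(i)] $|V|=1$.
\item[(ii)] $|V|\ge2$, and some set $U$ of free vertices satisfies $w(U)\ge\frac12$.
\item[(iii)] There are disjoint sets $P,Q\subseteq V$ such that each vertex of $P$ is linked to each vertex of $Q$, and $w(P)\ge1$, $w(Q)\ge\frac12$ and $w(P\cup Q)\ge\frac32$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $(V,V,V)$, noting that $w(V)=t$ and $b(H)=3$.

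Now let $|V|\ge2$. We record two facts about any triple $(D_1,D_2,D_3)$. Since $w(V)\ge t\ge\frac32$ and $w(V\setminus\{z\})\ge t-1\ge\frac12$ for every vertex $z$,
\begin{equation}\label{full}
\text{the inequality in (S1) holds whenever } D_J=V.
\end{equation}
Next, suppose that a selection contains a free vertex $z$. If $z$ occurs once, then it is linked to both other entries. If it occurs twice, then the remaining entry is linked to both occurrences. Thus
\begin{equation}\label{free}
\text{the conclusion of (S2) holds for each selection containing a free vertex.}
\end{equation}

For (ii), take $(U,V,V)$. By \eqref{full} and \eqref{free}, it remains to check (S1) for $J=\{1\}$. This is trivial if $Z\ne\emptyset$, and follows from $w(U)\ge\frac12$ otherwise.

For (iii), take $(P,P,Q)$. Here $z_3$ is linked to $z_1$ and $z_2$, which gives (S2). For $Z=\emptyset$, (S1) follows from the three bounds on the weights. For $Z\ne\emptyset$, the only nontrivial case is $|J|=3$ and $|Z|=1$. Then $D_J\setminus Z$ contains $P$ or $Q$, so its weight is at least $\frac12$, as required.
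\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t=\frac94$, and let $G$ be a $t$-tough graph on at least three vertices with a clique $K$ such that each component of $G-K$ is $3P_1$-free. We may assume that $G$ is not complete, so $\kappa(G)\ge5$. If $G-K$ has at most one component, then $\alpha(G)\le3$, and $G$ is Hamiltonian by Theorem \ref{ce}. So, by Lemma \ref{glue}, it suffices to show that every connected $3P_1$-free graph has a $t$-scheme.

Suppose that $H$ is a connected $3P_1$-free graph with no $t$-scheme, and let $V=V(H)$. By Lemma \ref{easy}(i) and (ii), $H$ is not complete. Since $\alpha(H)\le2$, deleting any vertex cut from $H$ leaves exactly two components, and both are complete.

\begin{claim}\label{two}
$H$ is $2$-connected.
\end{claim}

\begin{proof}
Suppose that $s$ is a cut vertex, and let $X$ and $Y$ be the vertex sets of the components of $H-s$. If $|X|\ge2$ and $s$ has exactly one neighbor $x$ in $X$, let $P=X\setminus\{x\}$. Otherwise, let $P=X$. In both cases, $P$ is a nonempty clique and $|N_H(P)|=1$. Moreover, each vertex of $P$ starts a Hamiltonian path of $H[X]$ that ends at a neighbor of $s$. Define $Q\subseteq Y$ in the same way.

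Joining two such paths through $s$ shows that each vertex of $P$ is linked to each vertex of $Q$. Also $w(P),w(Q)\ge t-1=\frac54$ and $w(P\cup Q)\ge2t-2=\frac52$. So Lemma \ref{easy}(iii) gives a $t$-scheme, a contradiction.
\end{proof}

For a $2$-cut $S$, call the vertex sets of the two components of $H-S$ the \emph{sides} of $S$. By Claim \ref{two}, each side $R$ of $S$ satisfies $N_H(R)=S$. A side is \emph{minimal} if it properly contains no side of any $2$-cut.

\begin{claim}\label{meet}
Some $2$-cut meets a minimal side.
\end{claim}

\begin{proof}
By Lemma \ref{path}, a vertex that lies in no $2$-cut is free. So $H$ has a $2$-cut, as otherwise Lemma \ref{easy}(ii) applies with $U=V$. Choose minimal sides $X$ and $Y$, one inside each side of this cut. There is no edge between $X$ and $Y$, and $|N_H(X)|=|N_H(Y)|=2$. Therefore
\[
w(X\cup Y)\ge2t-4=\frac12 .
\]
If no $2$-cut meets $X\cup Y$, then Lemma \ref{easy}(ii) applies with $U=X\cup Y$, a contradiction.
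\end{proof}

Let $T$ be a $2$-cut that meets a minimal side $X$. Write $N_H(X)=\{s,s'\}$, and let $Y$ be the other side of $\{s,s'\}$.

\begin{claim}\label{cross}
The vertices $s$ and $s'$ lie in different sides of $T$. Moreover, $T=\{x,y\}$, where $X=\{x\}$ and $y\in Y$.
\end{claim}

\begin{proof}
Suppose that a side $R$ of $T$ contains neither $s$ nor $s'$. Then $R\subseteq X$ or $R\subseteq Y$. In the first case, $R$ is a proper subset of $X$ because $T$ meets $X$, contrary to the minimality of $X$. In the second case, $T=N_H(R)$ is disjoint from $X$, again a contradiction. So $s$ and $s'$ lie in different sides of $T$.

There is an $(s,s')$-path with all inner vertices in $Y$, so $T$ meets $Y$. Thus $T=\{x,y\}$ with $x\in X$ and $y\in Y$. Suppose that $X\setminus\{x\}\ne\emptyset$. This clique lies in one side of $T$, say the side containing $s$. It has no neighbor in $Y\cup\{s'\}$, so it is a side of the $2$-cut $\{x,s\}$. This contradicts the minimality of $X$.
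\end{proof}

Let $B=Y\setminus\{y\}$, so that $V=B\cup\{x,y,s,s'\}$. As $B$ is a clique, we may assume by symmetry that the sides of $T$ are $B\cup\{s\}$ and $\{s'\}$. Then $B\cup\{s\}$ and $B\cup\{y\}$ are cliques, and
\[
N_H(x)=\{s,s'\},\qquad N_H(s')=\{x,y\}.
\]

\begin{claim}\label{five}
$H$ is a cycle of length five.
\end{claim}

\begin{proof}
If $B=\emptyset$, then $H$ is the $4$-cycle $xsys'x$. The sets $P=\{x,y\}$ and $Q=\{s,s'\}$ each have weight at least $2t-2$, and Lemma \ref{easy}(iii) gives a contradiction. So $B\ne\emptyset$. Then $H$ has a Hamiltonian cycle $C$ that passes in order through $x$, $s$, the vertices of $B$, $y$ and $s'$.

Suppose that the claim fails. Then $|B|\ge2$ or $sy\in E(H)$. In either case, $H-z$ is Hamiltonian for every $z\in B$. So no vertex of $B$ lies in a $2$-cut, and all vertices of $B$ are free by Lemma \ref{path}. We show that
\[
(D_1,D_2,D_3)=(B\cup\{x\},\;B\cup\{s'\},\;V)
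\]
is a $t$-scheme.

Each of $D_1$ and $D_2$ induces two components and has three neighbors, so its weight is at least $2t-3=\frac32$. This gives (S1) for $J\subseteq\{1,2\}$, the case $Z\ne\emptyset$ being trivial. If $3\in J$, then (S1) follows from \eqref{full}.

For (S2), we may assume by \eqref{free} that the selection avoids $B$. Then $z_1=x$ and $z_2=s'$. Consecutive vertices of $C$ are linked, so $z_1$ is linked to $z_2$. For the same reason, $z_3$ is linked to $z_1$ if $z_3\in\{s,s'\}$, and to $z_2$ if $z_3\in\{x,y\}$. Hence (S2) holds, and $H$ has a $t$-scheme, a contradiction.
\end{proof}

Write $H=v_1v_2v_3v_4v_5v_1$. Adjacent vertices of $H$ are linked. Let
\[
D_1=D_2=\{v_1,v_3\},\qquad D_3=\{v_2,v_4\},\qquad D_4=\{v_2,v_5\}.
\]

First, we verify (S1). Any set that contains two nonadjacent vertices has weight at least $2t-3=\frac32$. This settles the case $Z=\emptyset$ and $|J|\le3$. If $Z=\emptyset$ and $|J|=4$, then $D_J=V$ and $2w(V)\ge2t>4$. For $Z\ne\emptyset$, the only nontrivial case is $|Z|=1$ and $|J|\ge3$. Then $|D_J\setminus Z|\ge3$, so this set contains two nonadjacent vertices, and the right side of (S1) is at least $5$.

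Second, we verify (S2). If $z_3$ or $z_4$ is $v_2$, then that entry is adjacent to both $z_1$ and $z_2$. Otherwise, $z_3=v_4$ and $z_4=v_5$. Now $z_4$ is adjacent to $z_1$ and $z_3$ if $z_1=v_1$, and $z_3$ is adjacent to $z_1$ and $z_4$ if $z_1=v_3$.

Thus $(D_1,D_2,D_3,D_4)$ is a $t$-scheme of $H$. This contradiction proves Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{hard}}

\begin{proof}[Proof of Theorem \ref{hard}]
By increasing $t$, we may assume that $t$ is rational and $2\le t<\frac94$.

Hamiltonicity of bipartite graphs with parts of equal size is NP-complete \cite{Kr}. Given such a graph on at least four vertices, choose a vertex $z$ and add a new vertex $z'$ with the same neighbors. Then attach a pendant path of length two to each of $z$ and $z'$. The new graph has a Hamiltonian path if and only if the original graph is Hamiltonian. So it is NP-hard to decide whether a bipartite graph $F$, with parts $A\ne\emptyset$ and $B$ satisfying $|B|=|A|+1$, has a Hamiltonian path.

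Given such an $F$, let
\[
h=\left\lceil\frac{t(|A|+1)}{9-4t}\right\rceil .
\]
For $i=1,\dots,2h$, let $L_i$ be the graph on eight new vertices that is the union of the triangles
\[
x_ip_ip_i',\qquad y_iq_iq_i',\qquad u_ip_iq_i,\qquad v_ip_i'q_i' .
\]
This is the building block used in \cite{BBV}. Let $Q_i=L_i-\{u_i,v_i\}$. Form $G$ from the disjoint union of $F$, the graphs $L_i$ and a set $W=\{w_1,\dots,w_h\}$ as follows. Join each vertex of $W$ to all other vertices, and make
\[
K=W\cup B\cup\{u_i,v_i:1\le i\le2h\}
\]
a clique. The components of $G-K$ are the vertices of $A$ and the graphs $Q_i$. Each $Q_i$ is covered by two triangles, so $G$ is $2$-split.

\begin{claim}\label{tough}
$G$ is $t$-tough.
\end{claim}

\begin{proof}
Let $c(G-S)\ge2$. Then $W\subseteq S$. Let $j_i\le2$ be the number of components of $G-S$ contained in $Q_i$. We show that $|S\cap V(L_i)|\ge2j_i$.

For $j_i=1$, this holds because $L_i$ is $2$-connected and the component avoids $u_i$ and $v_i$. For $j_i=2$, the two components have vertex sets $\{x_i,p_i,p_i'\}\setminus S$ and $\{y_i,q_i,q_i'\}\setminus S$. Then each of the triangles $u_ip_iq_i$ and $v_ip_i'q_i'$ has at most one vertex outside $S$, as required.

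Let $j=\sum_ij_i$. Then $0\le j\le4h$, $|S|\ge h+2j$ and $c(G-S)\le j+|A|+1$. Hence
\[
|S|-t\cdot c(G-S)\ge h-(t-2)j-t(|A|+1)\ge(9-4t)h-t(|A|+1)\ge0. \qedhere
\]
\end{proof}

\begin{claim}\label{equiv}
$G$ is Hamiltonian if and only if $F$ has a Hamiltonian path.
\end{claim}

\begin{proof}
Let $C$ be a Hamiltonian cycle of $G$. Suppose that, for some $i$, no edge of $C$ joins $Q_i$ to $W$. Then $C$ contains $p_ix_ip_i'$ and $q_iy_iq_i'$, and so it contains neither $p_ip_i'$ nor $q_iq_i'$. It follows that $C$ contains $p_iq_i$ or $p_iu_iq_i$, and likewise $p_i'q_i'$ or $p_i'v_iq_i'$. These edges form a cycle inside $L_i$, a contradiction.

So each of the $2h$ graphs $Q_i$ is joined to $W$ by an edge of $C$. As $|W|=h$, no edge of $C$ joins $A$ to $W$. The $2|A|$ edges of $C$ that meet $A$ therefore form a linear forest in $F$. Since $F$ has $2|A|+1$ vertices, this forest is a Hamiltonian path of $F$.

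Conversely, let $P$ be a Hamiltonian path of $F$. Its ends lie in $B$. For each $i$, take the path $u_ip_iq_iy_iq_i'p_i'x_i$. For $k=1,\dots,h$, join the paths with indices $2k-1$ and $2k$ by $x_{2k-1}w_kx_{2k}$. Together with $P$ and the single vertices $v_i$, we obtain disjoint paths that cover $V(G)$ and have all their ends in $K$. Edges of $G[K]$ join them into a Hamiltonian cycle.
\end{proof}

The order of $G$ is linear in that of $F$, so Claims \ref{tough} and \ref{equiv} give the NP-hardness. Taking $F$ to be edgeless gives arbitrarily large non-Hamiltonian $t$-tough $2$-split graphs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorems \ref{main} and \ref{hard} give $\theta_2=\frac94$. There are non-Hamiltonian split graphs of toughness arbitrarily close to $\frac32$ \cite{Ch,KLM}, so $\theta_1\ge\frac32$.

Conversely, let $G$ be a non-complete $\frac32$-tough graph with a clique $K$ such that all components of $G-K$ are complete. If there is at most one component, then $\alpha(G)\le2<\kappa(G)$, and Theorem \ref{ce} applies. Otherwise, each component has a $\frac32$-scheme by Lemma \ref{easy}(i) or (ii), and Lemma \ref{glue} applies. So $G$ is Hamiltonian, and $\theta_1=\frac32$.
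\end{proof}

\begin{thebibliography}{99}

\bibitem{BBV} D. Bauer, H.J. Broersma, H.J. Veldman, Not every $2$-tough graph is Hamiltonian, Discrete Appl. Math. 99 (2000) 317--321.

\bibitem{CT} N. Chen, Y. Tang, Hamiltonicity of $2$-tough chordal graphs, arXiv:2612.16583.

\bibitem{Ch} V. Chv\'{a}tal, Tough graphs and Hamiltonian circuits, Discrete Math. 5 (1973) 215--228.

\bibitem{CE} V. Chv\'{a}tal, P. Erd\H{o}s, A note on Hamiltonian circuits, Discrete Math. 2 (1972) 111--113.

\bibitem{DKS} J.S. Deogun, D. Kratsch, G. Steiner, $1$-tough cocomparability graphs are Hamiltonian, Discrete Math. 170 (1997) 99--106.

\bibitem{FL} A. Fan, R. Liu, A proof of the Ota--Sanka conjecture on Hamilton cycles, arXiv:2612.05315.

\bibitem{JK} N. Jedli\v{c}kov\'{a}, J. Kratochv\'{\i}l, On the structure of Hamiltonian graphs with small independence number, arXiv:2403.03668.

\bibitem{Ju} H.A. Jung, On a class of posets and the corresponding comparability graphs, J. Combin. Theory Ser. B 24 (1978) 125--133.

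\bibitem{KKS} T. Kaiser, D. Kr\'{a}l', L. Stacho, Tough spiders, J. Graph Theory 56 (2007) 23--40.

\bibitem{KLM} D. Kratsch, J. Lehel, H. M\"{u}ller, Toughness, Hamiltonicity and split graphs, Discrete Math. 150 (1996) 231--245.

\bibitem{Kr} M.S. Krishnamoorthy, An NP-hard problem in bipartite graphs, SIGACT News 7(1) (1975) 26.

\bibitem{LT} H. Liu, Y. Tian, Hamiltonian cycles and Hamiltonian paths in $2k$-connected, $1$-tough and $(P_3\cup kP_1)$-free graphs, arXiv:2608.13963.

\bibitem{XLZ} L. Xu, C. Li, B. Zhou, Hamiltonicity of $1$-tough $(P_2\cup kP_1)$-free graphs, arXiv:2303.09741.

\bibitem{Pf} A proof of Chv\'{a}tal's toughness conjecture and cycles of consecutive lengths, preprint, arXiv:2612.22466.

\end{thebibliography}

\end{document}
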